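\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sym}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\reg}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Tensor products of tautological bundles: an elementary proof]
{An elementary proof of Krug's description of tensor products of tautological bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug described the image of a tensor product of tautological bundles under the
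Bridgeland--King--Reid--Haiman equivalence by vanishing conditions along the pairwise
diagonals. We give a short self-contained proof of his equality of sheaves. Cramer's rule
reduces it to an equality of two ideals in a polynomial ring, which we prove by comparing
leading terms. The polygraph theorem, the $n!$ theorem, the normality of the isospectral
Hilbert scheme, and the vanishing theorems of Haiman and Scala are not used.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth quasi-projective complex surface and $X^{[n]}$ its \textit{Hilbert scheme
of $n$ points}. The two projections of the universal subscheme $\Xi\subset X^{[n]}\times X$
turn a vector bundle $E$ on $X$ into the \textit{tautological bundle}
$E^{[n]}:=\pr_{X^{[n]}*}\pr_X^*E$. One studies these bundles by moving them to $X^n$ through
the \textit{isospectral Hilbert scheme}
\[X^{[n]}\xleftarrow{\ q\ }I^nX:=(X^{[n]}\times_{S^nX}X^n)_{\mathrm{red}}\xrightarrow{\ p\ }X^n\,.\]
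By \cite{BKR} and \cite{Hai1}, the functor $\Phi=Rp_*q^*$ is an equivalence onto the
$\sym_n$-equivariant derived category of $X^n$. Scala \cite{Sca1} showed that it agrees with
$p_*q^*$ on tensor products of tautological bundles. In order to describe the resulting sheaf,
Krug \cite{Kru} attached to vector bundles $E_1,\dots,E_k$ on $X$ a chain of sheaves
\[K_k\subset\dots\subset K_1\subset K_0=\bigotimes_{t=1}^k\Bigl(\bigoplus_{i=1}^n\pr_i^*E_t\Bigr)
\quad,\quad K_\ell=\ker(\phi_\ell\colon K_{\ell-1}\to T_\ell)\,.\]
The map $\phi_\ell$ tests whether the $\ell$-fold differences of a section vanish to order
$\ell$ along the pairwise diagonals (see subsection \ref{constr}). His main theorem is the equality
\begin{equation}\label{main}
K_k=p_*q^*(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})\,.
\end{equation}

The proof in \cite[Section 4]{Kru} starts from Scala's resolution of $p_*q^*E^{[n]}$ and his
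theorem that the right-hand side is a quotient of $\bigotimes_tp_*q^*E_t^{[n]}$. These rest on
Haiman's vanishing theorem \cite{Hai2}. An elimination argument then gives \eqref{main} over the
locus where at most two points coincide, and the normality of $I^nX$ extends it to $X^n$.
Haiman deduced both the vanishing and the normality from his polygraph theorem \cite{Hai1}.
Scala \cite{Sca2} obtained the analogue of \eqref{main} for symmetric powers from the same
foundations by means of a spectral sequence. Griffeth's recent proof of the $n!$ theorem
\cite{Gri} offers another approach to $I^nX$, based on Cherednik algebras and the Kempf--Ness theorem.

We prove \eqref{main} for all $X$, $n$, and $E_1,\dots,E_k$ without any of these results. Apart
from the basic properties of the Hilbert--Chow morphism, we only need to know that $X^{[n]}$ is
irreducible. There are two steps.
\begin{itemize}
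\item A function which vanishes to order $d$ along all pairwise diagonals lies in $J^d$, where $J$
is the ideal generated by the determinants $\det(\pr_i^*f_\alpha)$ (section \ref{ideals}).
\item By Cramer's rule, the coordinates of a section of $K_k$ in a frame of the tensor product are
quotients of such functions, for $d=k$, by the $k$-th power of a determinant. Hence they are
regular on $I^nX$ (section \ref{desc}).
\end{itemize}

The statement of the first step is due to Haiman \cite[Section 3.8]{Hai1}, who derived it from the
polygraph theorem. As it carries the difficulty, we prove it in full. Two ingredients have appeared
before. Proposition \ref{basis} is essentially the basis theorem which Turner \cite{Tur} states
with a sketch of proof; the order on exponents and the reduction to three points by a depth argument
are found there as well. The shape of its leading coefficients is suggested by the affine Springer
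fibres studied in \cite{Kiv}. The splitting of exponents in proposition \ref{products} comes from
the theory of Coulomb branches (see \cite[Section 3]{BFN} and \cite{GKO}). What seems to be new is
proposition \ref{sign}, which links these two ingredients and thereby replaces the polygraph
theorem, together with the direct deduction of \eqref{main}.

\section{Notations and conventions}\label{not}
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item Surfaces are smooth, irreducible, and quasi-projective over $\C$. We set
$\N=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$, and write $e_1,\dots,e_n$ for the unit vectors.
We assume $n\ge2$, as \eqref{main} is trivial for $n=1$.
\item Multi-indices are maps, and $a\uplus b$ is the union of two maps with disjoint domains.
For $b\colon M\to\{i<j\}$ we set $\eps_b:=(-1)^{|b^{-1}(j)|}$.
\item Let $V$ be an affine surface and $A=\reg(V^n)$. The ideal of the pairwise diagonal
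$\Delta_{ij}$ is $I_{ij}\subset A$. Since $\Delta_{ij}$ and $V^n$ are smooth and irreducible, the
order of vanishing $v_{ij}(g):=\sup\{e\mid g\in I_{ij}^e\}$ defines a valuation of the function
field of $V^n$.
\item For $g\in\reg(V)$ we set $g^{(i)}:=\pr_i^*g$. For $f=(f_1,\dots,f_n)\in\reg(V)^n$ we set
$\delta_f:=\det(f_\alpha^{(i)})_{i,\alpha}$. The ideal generated by all $\delta_f$ is
$J\subset A$. It is contained in every $I_{ij}$. For $V=\mathbb A^2$ the $\delta_f$ span the space
of alternating polynomials.
\item\label{fog} The variety $X^{[n]}$ is smooth and irreducible. The Hilbert--Chow morphism
$\mu\colon X^{[n]}\to S^nX$ is proper, and an isomorphism over the locus of $n$ distinct points
\cite{Fog}. Smoothness is used only in corollary \ref{twist}.
\item\label{depth} Let $L$ be an ideal of $S=\C[x_1,\dots,x_n]$ whose zero set is empty or of
codimension at least $3$. Then $\Ext_S^r(S/L,S)=0$ for $r\le2$
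\cite[Theorem 1.2.5 and Corollary 2.1.4]{BH}. Hence $\Ext^1_S(L,S)=0$, and every homomorphism
$L\to S$ is the multiplication by an element of $S$.
\end{enumerate}

\section{Powers of the ideal of determinants}\label{ideals}
We fix $d\ge1$. Until subsection \ref{surf} the surface is $\mathbb A^2$. We set
\[S:=\C[x_1,\dots,x_n]\quad,\quad R:=S[y_1,\dots,y_n]\quad,\quad
N:=\bigcap_{i<j}I_{ij}^d\subset R\,.\]
Here $I_{ij}=(x_{ij},y_{ij})$ with $x_{ij}:=x_i-x_j$ and $y_{ij}:=y_i-y_j$. We write
$f=\sum_{\lambda\in\N^n}f_\lambda y^\lambda$ with $f_\lambda\in S$. The words \textit{exponent} and
\textit{homogeneous} refer to the variables $y_i$ only.

\subsection{An order on the exponents}
For $\lambda\in\N^n$ we set
\[u_i(\lambda):=\lambda_i+\frac in\quad,\quad w(\lambda):=\sum_{i=1}^n2^{-nu_i(\lambda)}\,.\]
The integers $nu_i(\lambda)$ are distinct modulo $n$, so $\lambda$ can be read off from the binary
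digits of $w(\lambda)$. Thus we get a total order by writing $\nu\prec\lambda$ if
$w(\nu)<w(\lambda)$. Let $\nu\ne\lambda$ and $Z=\{i\mid\nu_i\neq\lambda_i\}$. The first digit in
which the two numbers differ shows that
\begin{equation}\label{order}
\nu\prec\lambda\iff\min_{i\in Z}u_i(\lambda)<\min_{i\in Z}u_i(\nu)\,.
\end{equation}
The \textit{leading term} of $f\neq0$ is the non-zero term $f_\lambda y^\lambda$ with the greatest
exponent. The order is not a monomial order. However, $w$ is a sum of functions of the single
entries, so leading terms are multiplicative for polynomials in disjoint sets of variables.

When $\lambda$ is given, we write $u_i=u_i(\lambda)$ and set
\[m_{ij}:=\bigl\lfloor|u_i-u_j|\bigr\rfloor\quad,\quad
P_\lambda:=\prod_{i<j}x_{ij}^{\max(d-m_{ij},0)}\,.\]
Let $u_i<u_j$. Then $u_j-m_{ij}>u_i>0$, so $m_{ij}\le\lambda_j$. Moreover, \eqref{order} gives
\begin{equation}\label{line}
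\lambda+r(e_i-e_j)\prec\lambda\iff1\le r\le m_{ij}\,.
\end{equation}

\subsection{The leading terms of $N$}
\begin{lemma}\label{bound}
Let $f\in I_{ij}^e$ have the leading term $f_\lambda y^\lambda$, and let $e\ge m_{ij}$. Then
$x_{ij}^{e-m_{ij}}$ divides $f_\lambda$. In particular, the leading coefficient of an element of $N$
with leading exponent $\lambda$ is divisible by $P_\lambda$.
\end{lemma}
\begin{proof}
Say $u_i<u_j$, and let $m=m_{ij}$. The ideal $I_{ij}^e$ is graded by the joint degree in $y_i,y_j$
and by the degree in each other $y_l$. So it contains the sum of those terms of $f$ whose exponents
lie in $\lambda+\mathbb Z(e_i-e_j)$. By \eqref{line} this sum has the form
\[y^{\lambda-me_j}\sum_{r=0}^mg_r\,y_{ij}^r\,y_j^{m-r}\quad,\quad g_r\in S\,.\]
The monomial in front has $v_{ij}=0$, so the second factor lies in $(x_{ij},y_{ij})^e$. This means
that $x_{ij}^{e-r}$ divides $g_r$ for every $r$. Finally, $f_\lambda=\sum_r(-1)^rg_r$.
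\end{proof}

\begin{lemma}\label{three}
Let $B\subset[n]$ with $1\le|B|\le3$, and let $\lambda\in\N^n$ vanish outside $B$. There is a
homogeneous polynomial $F$ in the variables indexed by $B$ which lies in $I_{ij}^d$ for all $i<j$ in
$B$ and has the leading term
\[\pm\, y^\lambda\prod_{i<j\text{ in }B}x_{ij}^{\max(d-m_{ij},0)}\,.\]
\end{lemma}
\begin{proof}
For $|B|=1$ we take $y^\lambda$. For $B=\{i,j\}$ with $u_i<u_j$ we take
$y^\lambda x_{ij}^{d-a}(1-y_i/y_j)^a$ with $a=\min(d,m_{ij})$, and use \eqref{line}.

Let $B=\{i,j,l\}$ with $u_i<u_j<u_l$. We set
\[a:=\min(d,m_{ij})\,,\quad b:=\min(d,m_{jl})\,,\quad c:=\min(d,m_{il})\,,\quad e:=\min(b,d-a)\,.\]
Since $m_{ij}+m_{jl}\le m_{il}$, we have $e\le b\le c$ and
\begin{equation}\label{ineq}
b+c-e=\max(c,\,a+b+c-d)\le\max(c,\,a+b)\le m_{il}\,.
\end{equation}
The polynomial $D:=x_{jl}y_i-x_{il}y_j+x_{ij}y_l$ vanishes on all three diagonals. We take
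\[F:=y^\lambda\,x_{ij}^{d-a-e}x_{jl}^{d-b}x_{il}^{d-c}
\Bigl(\frac D{y_l}\Bigr)^e\Bigl(1-\frac{y_i}{y_j}\Bigr)^a
\Bigl(1-\frac{y_j}{y_l}\Bigr)^{b-e}\Bigl(1-\frac{y_i}{y_l}\Bigr)^{c-e}\,.\]
The denominator $y_j^ay_l^{b+c-e}$ divides $y^\lambda$ because of $a\le m_{ij}$ and \eqref{ineq}.
So $F$ is a polynomial. Along each of the three diagonals the orders of its factors add up to $d$.
Its coefficient at $y^\lambda$ is $x_{ij}^{d-a}x_{jl}^{d-b}x_{il}^{d-c}$, as required.

Every other monomial $y^\nu$ of $F$ is $y^\lambda$ times a non-empty product of the ratios $y_i/y_j$,
$y_i/y_l$, $y_j/y_l$. It satisfies $u_j(\nu)\ge u_j-m_{ij}>u_i$ and $u_l(\nu)\ge u_l-m_{il}>u_i$.
If $\nu_i>\lambda_i$, then $\nu\prec\lambda$ by \eqref{order}. Otherwise only the ratio $y_j/y_l$
occurs, at most $b\le m_{jl}$ times, and $\nu\prec\lambda$ by \eqref{line}.
\end{proof}

\begin{prop}[compare \cite{Tur}]\label{basis}
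For every $\lambda\in\N^n$ there is a homogeneous $F(\lambda)\in N$ with leading term
$P_\lambda y^\lambda$.
\end{prop}
\begin{proof}
Let $N_{\preceq\lambda}$ be the $S$-module of those $f\in N$ which are homogeneous of the same degree
as $y^\lambda$ and have only exponents $\preceq\lambda$. We define $N_{\prec\lambda}$ likewise. By
induction, $F(\nu)$ exists for the finitely many $\nu\prec\lambda$ of this degree. By lemma
\ref{bound}, these $F(\nu)$ form an $S$-basis of $N_{\prec\lambda}$, and
$f\mapsto f_\lambda/P_\lambda$ gives an exact sequence
\begin{equation}\label{seq}
0\to N_{\prec\lambda}\to N_{\preceq\lambda}\to L\to0
\end{equation}
with an ideal $L\subset S$.

Let $\zeta\in\C^n$ be a point without four equal coordinates. We divide $[n]$ into the blocks on
which $i\mapsto\zeta_i$ is constant and apply lemma \ref{three} to the restriction of $\lambda$ to
each block. The product of the resulting polynomials and of all $x_{ij}^d$ with $i<j$ and
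$\zeta_i\ne\zeta_j$ lies in $N_{\preceq\lambda}$. Up to sign, its image in $L$ is a product of
factors $x_{ij}$ with $\zeta_i\neq\zeta_j$, so it does not vanish at $\zeta$. Thus every zero of $L$
has four equal coordinates, and section \ref{not} (\ref{depth}) applies to $L$.

As $N_{\prec\lambda}$ is free and $\Ext^1_S(L,S)=0$, the sequence \eqref{seq} has a splitting
$\psi\colon L\to N_{\preceq\lambda}$. Each coefficient $r\mapsto\psi(r)_\nu$ is the multiplication
by an element of $S$. Hence $\psi(r)=rF$ for a homogeneous $F\in R$ with leading term
$P_\lambda y^\lambda$. Given $i<j$, there is an $r\in L$ which is not divisible by $x_{ij}$. Then
$v_{ij}(F)=v_{ij}(rF)\ge d$. So $F\in N$.
\end{proof}

\subsection{Generators of $N$}
The group $\sym_n$ acts on $R$ by permuting the pairs $(x_i,y_i)$. We set
\[N^\eps:=\{f\in N\mid\sigma f=\sgn(\sigma)^df\text{ for all }\sigma\in\sym_n\}\,.\]

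\begin{prop}\label{sign}
The ideal $N$ is generated by $N^\eps$.
\end{prop}
\begin{proof}
Let $\m\subset R$ be the ideal generated by all $2n$ variables. We first show that
\begin{equation}\label{key}
N\cap I_{12}^{d+1}\subset\m N\,.
\end{equation}
Let $g\in N\cap I_{12}^{d+1}$ be homogeneous. The exponents with $\lambda_1=\lambda_2=0$ are those
with $w(\lambda)\ge\frac34$, so they are greater than all others. Suppose that the leading exponent
$\lambda$ of $g$ is one of them. Then $m_{12}=0$, and lemma \ref{bound} shows that $x_{12}P_\lambda$
divides $g_\lambda$. So we can remove the leading term by subtracting an $S$-multiple of
$x_{12}F(\lambda)\in\m N\cap I_{12}^{d+1}$. After finitely many such steps we have $g\in(y_1,y_2)$.

Let $g'$ arise from $g$ by substituting $y_i-y_1$ for every $y_i$. This substitution fixes all
$x_{ij}$ and $y_{ij}$, so $g'\in N\cap I_{12}^{d+1}$. It is the identity modulo $y_1$, and it maps
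$(y_1,y_2)$ into $(y_{12})$. Therefore
\[g-g'=y_1h\quad,\quad g'=y_{12}h'\quad\text{with }h,h'\in R\,.\]
All the valuations $v_{ij}$ vanish on $y_1$ and $y_{12}$, except that $v_{12}(y_{12})=1$. It follows
that $h,h'\in N$, which proves \eqref{key}.

The transposition $\tau=(1\,\,2)$ acts on $I_{12}^d/I_{12}^{d+1}$ by $(-1)^d$. So \eqref{key} gives
$f-(-1)^d\tau f\in\m N$ for every $f\in N$. As all transpositions are conjugate, $\sym_n$ acts on
$N/\m N$ by $\sgn^d$. Averaging over $\sym_n$ yields $N=N^\eps+\m N$. We conclude by Nakayama's lemma
for the grading by total degree.
\end{proof}

\begin{prop}\label{products}
We have $N^\eps\subset J^d$.
\end{prop}
\begin{proof}
Let $f\in N^\eps$ be homogeneous with leading term $f_\lambda y^\lambda$. By induction it suffices to
find a homogeneous element of $J^d\cap N^\eps$ with the same leading term. The set of exponents of $f$
is $\sym_n$-stable. By \eqref{order}, exchanging two entries $\lambda_i>\lambda_j$ with $i<j$ would
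give a greater exponent. Hence $\lambda_1\le\dots\le\lambda_n$, and $m_{ij}=\lambda_j-\lambda_i$ for
$i<j$.

For $t=0,\dots,d-1$ we define $\kappa^t\in\N^n$ by $\kappa^t_i:=\lfloor(\lambda_i+t)/d\rfloor$. These
sequences are weakly increasing and their sum is $\lambda$. The equality $\kappa_i^t=\kappa_j^t$ holds
for exactly $\max(d-m_{ij},0)$ values of $t$. Let $H_t\subset\sym_n$ be the stabiliser of $\kappa^t$.
For $r_t\in S^{H_t}$ the polynomial
\[\Theta_t:=\sum_{\sigma\in\sym_n/H_t}\sgn(\sigma)\,\sigma\Bigl(r_t\,y^{\kappa^t}
\prod_{i<j,\ \kappa^t_i=\kappa^t_j}x_{ij}\Bigr)\]
is well defined and alternating. Thus $\Theta:=\Theta_0\cdots\Theta_{d-1}\in J^d\cap N^\eps$.

Each exponent of $\Theta$ is a sum $\nu=\sum_t\nu^t$ of rearrangements $\nu^t$ of the $\kappa^t$.
Suppose that $\nu^t\ne\kappa^t$ for some $t$, and let $i$ be the first position at which any of these
pairs differ. Then $\nu^t_j\ge\kappa^t_i$ for all $t$ and all $j\ge i$. So $\nu_j=\lambda_j$ for $j<i$,
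$\nu_i>\lambda_i$, and $\nu_j\ge\lambda_i$ for $j>i$. By \eqref{order} we get $\nu\prec\lambda$. Hence
\[\Theta=r_0\cdots r_{d-1}P_\lambda y^\lambda+\text{terms with smaller exponents}\,.\]

The stabiliser $H$ of $\lambda$ acts by $\sgn^d$ on $f_\lambda$, and also on $P_\lambda$ (take all
$r_t=1$). So $f_\lambda/P_\lambda\in S^H$ by lemma \ref{bound}. The algebra $S^H$ is generated by the
sums $x_1^e+\dots+x_i^e$ with $i=n$ or $\lambda_i<\lambda_{i+1}$. Each of them is fixed by some $H_t$,
because $\lambda_i<\lambda_{i+1}$ forces $\kappa^t_i<\kappa^t_{i+1}$ for some $t$. Thus
$f_\lambda/P_\lambda$ is a sum of products $r_0\cdots r_{d-1}$. The sum of the corresponding $\Theta$
has the leading term $f_\lambda y^\lambda$.
\end{proof}

\subsection{Arbitrary affine surfaces}\label{surf}
\begin{theorem}\label{ideal}
For every affine surface $V$ we have $\bigcap_{i<j}I_{ij}^d=J^d$ in $A=\reg(V^n)$.
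\end{theorem}
\begin{proof}
The inclusion $\supset$ is clear. For $V=\mathbb A^2$ the other one follows from propositions
\ref{sign} and \ref{products}. In general we check it in the local ring $A_z$ of a closed point
$z=(z_1,\dots,z_n)$. By prescribing values and differentials at the $z_i$, we find a morphism
$V\to\mathbb A^2$ which is \'etale at every $z_i$ and injective on the set $\{z_1,\dots,z_n\}$. The
induced map $R\to A_z$ is flat and sends determinants $\delta_f$ to determinants. Furthermore,
$(x_{ij},y_{ij})A_z=I_{ij}A_z$. Indeed, for $z_i\ne z_j$ both sides are $A_z$. For $z_i=z_j$ the two
functions vanish on $\Delta_{ij}$, which is smooth of codimension two, and have independent
differentials at $z$. Flat extension commutes with finite intersections of ideals
\cite[Theorem 7.4]{Mat}. So $\bigcap_{i<j}I_{ij}^dA_z=NA_z\subset J^dA_z$.
\end{proof}

\section{Description of $p_*q^*(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})$}\label{desc}
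We fix locally free sheaves $E_1,\dots,E_k$ on a surface $X$ and set
$\E:=q^*(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})$.

\subsection{The inclusion into $K_0$}
By section \ref{not} (\ref{fog}), the morphism $p$ is proper, and an isomorphism over the tuples of
distinct points. Let $Y\subset I^nX$ be the closure of the preimage of these tuples. It is irreducible
and $\sym_n$-stable. Since $q$ is finite and $X^{[n]}$ is irreducible, $q(Y)=X^{[n]}$. The fibres of
$q$ are $\sym_n$-orbits, so $Y=I^nX$. Thus $I^nX$ is integral and $p$ is birational. As $X^n$ is normal,
$p_*\reg_{I^nX}=\reg_{X^n}$. We identify the function fields of $I^nX$ and $X^n$.

For $(\xi,z_1,\dots,z_n)\in I^nX$ every $z_i$ lies on $\xi$. Since $I^nX$ is reduced, this gives $n$
sections of the pull-back of $\Xi$ to $I^nX$. Restriction to them defines the \textit{evaluation maps}
$q^*E_t^{[n]}\to p^*\bigoplus_i\pr_i^*E_t$, which are isomorphisms over the tuples of distinct points.
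Their tensor product $\E\to p^*K_0$ is therefore injective and yields an $\sym_n$-equivariant inclusion
\[p_*\E\subset K_0=\bigoplus_{a\colon[k]\to[n]}\ \bigotimes_{t=1}^k\pr_{a(t)}^*E_t\,.\]
It is the inclusion used in \cite{Kru}, because both are given by evaluation over the tuples of distinct
points and $K_0$ is torsion-free.

\subsection{The sheaves $K_\ell$}\label{constr}
We recall the definition from \cite[Section 4.1]{Kru} in its local form. Every finite subset of $X$ lies
in an affine open subset $V$ on which all the $E_t$ are trivial. So the sets $V^n$ for such $V$ cover
$X^n$. Let $A=\reg(V^n)$, choose trivialisations $E_{t|V}\cong\reg_V\otimes W_t$ with vector spaces
$W_t$, and set $W=\bigotimes_tW_t$. A section $s$ of $K_0$ over $V^n$ is then a family of elements
$s(a)\in A\otimes W$. For $M\subset[k]$, $i<j$, and $a\colon[k]\setminus M\to[n]$ we set
\[s(M;i,j;a):=\sum_{b\colon M\to\{i,j\}}\eps_b\,s(a\uplus b)\,.\]
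The section $s$ belongs to $K_\ell$ if and only if
\begin{equation}\label{cond}
s(M;i,j;a)\in I_{ij}^{|M|}\otimes W\quad\text{for all }(M;i,j;a)\text{ with }|M|\le\ell\,.
\end{equation}
Indeed, over $V^n$ the sheaf $T_\ell$ has one summand $(I_{ij}^{\ell-1}/I_{ij}^\ell)\otimes W$ for each
tuple $(M;i,j;a)$ with $|M|=\ell$. The corresponding component of $\phi_\ell(s)$ is by definition the
class of $s(M;i,j;a)$. This makes sense for $s\in K_{\ell-1}$, since $s(M;i,j;a)$ is the difference of
two such sums for a set with $\ell-1$ elements. The following proof works for every choice of
trivialisations, so it also shows that $K_k$ does not depend on them.

\subsection{The equality $K_k=p_*\E$}
We use the standard charts given by determinants (compare \cite{Hai1} and \cite{ES}). For
$f\in\reg(V)^n$ let $U_f\subset I^nV=p^{-1}(V^n)$ be the open set of those $(\xi,z)$ for which
$f_1,\dots,f_n$ restrict to a basis of $\reg_\xi$. These sets cover $I^nV$, and we only consider the
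non-empty ones. On $U_f$ the $f_\alpha$ form a frame of $q^*\reg_V^{[n]}$. In this frame the evaluation
map has the matrix $G:=(f_\alpha^{(i)})_{i,\alpha}$, so $\delta_f=\det G\neq0$. Any other tuple
$g\in\reg(V)^n$ is expressed in the frame by a matrix $C$ of regular functions on $U_f$, and then
$\delta_g=\delta_f\det C$. Hence
\begin{equation}\label{chart}
\delta_f^{-1}J\subset\reg(U_f)\,.
\end{equation}

\begin{theorem}[\cite{Kru}]\label{maindesc}
For every smooth quasi-projective surface $X$ and all locally free sheaves $E_1,\dots,E_k$ on $X$, the
subsheaves $K_k$ and $p_*q^*(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})$ of $K_0$ coincide.
\end{theorem}
\begin{proof}
It suffices to compare the sections over an affine set $V^n$ as above. Bases of the $W_t$ split both
sheaves into direct sums in the same way, so we may assume that every $E_t$ is $\reg_V$. Let $s$ be a
section of $K_0$ over $V^n$. For each chart $U_f$ there are unique rational functions $r_\alpha$ with
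\begin{equation}\label{coord}
s(a)=\sum_{\alpha\colon[k]\to[n]}r_\alpha\prod_{t=1}^kf_{\alpha(t)}^{(a(t))}
\quad\text{for all }a\colon[k]\to[n]\,.
\end{equation}
The section $s$ lies in $p_*\E$ if and only if, for every chart, these functions are regular on $U_f$.

Let $s\in p_*\E$ and $i<j$. The valuation ring of $v_{ij}$ contains $A$, and $p$ is proper. So $v_{ij}$
has a centre on $I^nV$. We choose a chart $U_f$ which contains it. Then $v_{ij}(r_\alpha)\ge0$ for all
$\alpha$, and \eqref{coord} gives
\[s(M;i,j;a)=\sum_\alpha r_\alpha\prod_{t\in M}\bigl(f_{\alpha(t)}^{(i)}-f_{\alpha(t)}^{(j)}\bigr)
\prod_{t\notin M}f_{\alpha(t)}^{(a(t))}\,.\]
Every summand has $v_{ij}\ge|M|$. Thus $s\in K_k$.

Conversely, let $s\in K_k$ and let $U_f$ be any chart. We denote by $h_1,\dots,h_n\in A^n$ the rows of
the adjugate matrix of $G$. Solving \eqref{coord} yields
\[\delta_f^k\,r_\alpha=\sum_{a\colon[k]\to[n]}s(a)\prod_{t=1}^kh_{\alpha(t)}(a(t))\,.\]
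We fix $i<j$. By Cramer's rule, the product of $h_\beta$ with a column vector is the determinant of $G$
with its $\beta$-th column replaced by that vector. For the vectors $e_i+e_j$ and $e_l$ with $l\ne i,j$,
the rows $i$ and $j$ of this matrix agree modulo $I_{ij}$. So $h_\beta(i)+h_\beta(j)$ and $h_\beta(l)$ lie
in $I_{ij}$. In other words,
\[h_\beta=h_\beta(i)\,(e_i-e_j)+h'_\beta\,,\]
where all entries of $h'_\beta$ lie in $I_{ij}$. We insert this and expand the product. Writing $M$ for the
set of those $t$ for which the first summand is chosen, we get
\[\delta_f^k\,r_\alpha=\sum_{M\subset[k]}\ \sum_{a\colon[k]\setminus M\to[n]}s(M;i,j;a)
\prod_{t\in M}h_{\alpha(t)}(i)\prod_{t\notin M}h'_{\alpha(t)}(a(t))\,.\]
By \eqref{cond} every summand lies in $I_{ij}^{|M|}I_{ij}^{k-|M|}=I_{ij}^k$. This holds for all $i<j$, so
$\delta_f^kr_\alpha\in J^k$ by theorem \ref{ideal}. By \eqref{chart} the function $r_\alpha$ is regular on
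$U_f$. Thus $s\in p_*\E$.
\end{proof}

\section{Generalisations}
For a line bundle $L$ on $X$, the \textit{determinant line bundle} $\mathcal D_L$ is the pull-back along
$\mu$ of the descent of $L^{\boxtimes n}$ to $S^nX$. Let $\pi\colon X^n\to S^nX$ be the quotient map. As in
\cite{Kru}, the theorem extends to twists by $\mathcal D_L$ and determines the direct image on $S^nX$.

\begin{cor}\label{twist}
For $\mathcal F=E_1^{[n]}\otimes\dots\otimes E_k^{[n]}\otimes\mathcal D_L$ we have
\[p_*q^*\mathcal F\cong K_k\otimes L^{\boxtimes n}\quad,\quad
\mu_*\mathcal F\cong\bigl(\pi_*(K_k\otimes L^{\boxtimes n})\bigr)^{\sym_n}\,.\]
\end{cor}
\begin{proof}
The first isomorphism follows from theorem \ref{maindesc} by the projection formula, since
$q^*\mathcal D_L\cong p^*L^{\boxtimes n}$. The algebra $(q_*\reg_{I^nX})^{\sym_n}$ is a finite birational
extension of $\reg_{X^{[n]}}$, and so equals it because $X^{[n]}$ is smooth. Hence
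$\mathcal F\cong(q_*q^*\mathcal F)^{\sym_n}$. Now we apply $\mu_*$ and use $\mu\circ q=\pi\circ p$.
\end{proof}

\begin{remark}
The vanishing of $R^ip_*\E$ for $i>0$ is a separate result of Scala \cite{Sca1}, which is quoted in
\cite{Kru}. It is not part of theorem \ref{maindesc} and is neither used nor reproved here. Combined with
the theorem, it gives $\Phi(E_1^{[n]}\otimes\dots\otimes E_k^{[n]})\simeq K_k$.
\end{remark}

\end{document}
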